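\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\def\eps{\varepsilon}
\def\RR{{\mathbb R}}
\def\ii{{\mathrm i}}
\def\la{\langle}
\def\ra{\rangle}

\title{Gradient Like Properties of Population Dynamics\\ by Summation by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bena\"{\i}m gave a condition on the invariant probability of a rate matrix $L(x)$
under which the equation $\dot x=xL(x)$ has a strict Lyapounov function satisfying an
angle condition. We prove this theorem, in its full generality, by sorting the states
and summing by parts. No semigroup, convex functional or Poincar\'e inequality is
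needed. The consequences for limit sets, equilibria and reversible systems are then
derived, and the two counterexamples that complete Bena\"{\i}m's statement are given
by explicit formulas.
\end{abstract}

\tableofcontents

\section{Introduction}
Fix $n\ge2$ and $S=\{1,\dots,n\}$. Write $\Delta$ for the simplex of probability row
vectors on $S$, $\dot\Delta$ for its relative interior, and
$T\Delta=\{u\in\RR^n:\sum_iu_i=0\}$. A {\em rate matrix} has nonnegative off-diagonal
entries and zero row sums. The mean field equations of population games and of
reinforced processes take the form
\begin{equation}\label{ode}
\dot x=F(x):=xL(x),\qquad x\in\Delta,
\end{equation}
where $L(x)$ is a rate matrix which is $C^1$ in $x$.

An irreducible $L(x)$ has one invariant probability $\pi(x)$, and one may ask how much
of the dynamics can be read from $\pi$ alone. For Gibbs measures, Dupuis and Fischer
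\cite{DF} (see also \cite{BDFR}) found that the free energy decreases along
(\ref{ode}). Bena\"{\i}m \cite{Ben} obtained a general answer under the following
assumption, in which operations on vectors are taken coordinatewise.
\begin{description}
\item[(G)] There are a $C^1$ function $s:\,]0,\infty[\,\to\RR$ with $s'>0$, a
continuous function $\alpha:\dot\Delta\to\,]0,\infty[$ and a $C^1$ function
$V:\dot\Delta\to\RR$ such that $h^s(x):=s(x/\pi(x))$ satisfies
$$\la\nabla V(x),u\ra=\alpha(x)\la h^s(x),u\ra
\qquad(x\in\dot\Delta,\ u\in T\Delta).$$
\end{description}
Given a smooth map $\pi:\Delta\to\dot\Delta$, call $\chi_\pi$ the set of fields
(\ref{ode}) for which every $L(x)$ is irreducible and $\pi(x)L(x)=0$. The rates
$L_{ij}=\pi_j$, $i\ne j$, give the element $F_\pi(x)=\pi(x)-x$.

\paragraph{Theorem A (Bena\"{\i}m \cite{Ben})} Let $F\in\chi_\pi$.
\begin{description}
\item[(i)] $F$ and $F_\pi$ have the same equilibria, and the same non degenerate ones.
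\item[(ii)] It can happen that all trajectories of $F_\pi$ tend to a linearly stable
equilibrium while all nonconstant trajectories of $F$ tend to a limit cycle.
\item[(iii)] Suppose that (G) holds.
\begin{description}
\item[(a)] $V$ is a strict Lyapounov function for $F$, with an angle condition.
\item[(b)] Omega limit sets and internally chain transitive sets consist of equilibria.
\item[(c)] If $V$ is real analytic, each trajectory tends to an equilibrium.
\item[(d)] The hyperbolic equilibria of $F$ are the non degenerate critical points of
$V$. If every $L(x)$ is reversible, $F$ is the gradient of $-V$ for a Riemannian
metric on $\dot\Delta$.
\item[(e)] Two elements of $\chi_\pi$ need not be topologically equivalent.
\end{description}
\end{description}

Part (d) is stated here in a stronger form than in \cite{Ben}, where its first
assertion assumes reversibility and its second is a $C^1$ approximation for fields with
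finitely many equilibria. The condition $s'>0$ is that of \cite[Theorem 5.3]{Ben}; see
Remark \ref{rem:s}.

The main result is (iii)(a), whose precise form \cite[Theorem 5.3]{Ben} is Theorem
\ref{main} below. Its difficulty is to bound $-\la F,\nabla V\ra$ from below when $L$
is not reversible. In \cite{Ben} a convex functional is differentiated along the
adjoint semigroup, a quantitative Jensen inequality leads to the Dirichlet form, and the
spectral gap and its continuity are then invoked. We know of no later proof of the
theorem. The shortest one we can assemble from the literature replaces the semigroup by
the entropy production formula behind Morimoto's $H$-theorem (\cite{Mor},
\cite[eq.~(18)]{Gor}). It still has three ingredients: that formula for a primitive of
$s$, a strong convexity estimate, and a Poincar\'e inequality with a constant locally
uniform in $x$ (on such constants see \cite{HMS}). Gorban \cite{Gor} shows that the
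velocity of a chain at a given point is also that of some reversible chain. This gives
the sign without convexity, but it requires a decomposition into cycles and provides no
lower bound.

We replace all three ingredients by one observation. Number the states so that
$f=x/\pi(x)$ is nondecreasing. Then the first $k$ states gain mass at a rate at least
proportional to $f_{k+1}-f_k$, as one sees by looking at the sign of each term. Since
$\nabla V$ is ordered like $f$, a summation by parts gives the sign and the angle
condition together.

Sorting is a classical device. Lov\'asz and Simonovits \cite{LS} follow the mass of
the level sets of $x/\pi$ to bound mixing times, and gaps between sorted coordinates,
including the largest gap, are used for averaging algorithms in \cite{OT,NOOT}. Our
contribution is to apply it directly to the product $\la F,\nabla V\ra$.

Sections \ref{sec:prelim} and \ref{sec:unrelated} prove (i) and (ii). Section
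\ref{sec:main} contains the new proof of (iii)(a), which uses only the notation of
Section \ref{sec:prelim}, followed by (b) and (c). Section \ref{sec:equil} proves (d)
and Section \ref{sec:struct} proves (e). No result of \cite{Ben} is assumed. Beyond
textbook facts we quote the {\L}ojasiewicz inequality for (c) and a general criterion
on chain transitive sets for (b), as \cite{Ben} does.

\section{Notation and Preliminaries}\label{sec:prelim}
We use the Euclidean product and norm, the standard basis $(e_i)$, and
$\mathbf 1=(1,\dots,1)$. Gradients of functions on $\dot\Delta$ belong to $T\Delta$. An
equilibrium $p$ is {\em non degenerate} if $DF(p)$ is invertible on $T\Delta$, and
{\em hyperbolic} if it has no eigenvalue on the imaginary axis.

A rate matrix $L$ is {\em irreducible} if every nonempty proper subset $A$ of $S$ can
be entered: $L_{ij}>0$ for some $i\notin A$, $j\in A$. It then has a unique invariant
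probability $\pi$, which is positive and depends smoothly on $L$. Hence
$$\kappa(L)=\min_{\emptyset\ne A\subsetneq S}\ \sum_{i\notin A,\ j\in A}\pi_iL_{ij}$$
is positive and continuous in $L$. The matrix is {\em reversible} if
$\pi_iL_{ij}=\pi_jL_{ji}$ for all $i,j$.

As in \cite{Ben}, we allow $L$ to be reducible on the boundary.

\begin{hypothesis}[in force throughout]
The map $L$ is $C^1$ on $\Delta$, and for $x\in\dot\Delta$ the matrix $L(x)$ is
irreducible, with invariant probability $\pi(x)$.
\end{hypothesis}

\begin{lemma}\label{basic}
\begin{description}
\item[(i)] $\dot\Delta$ is positively invariant. If $L(x)$ is irreducible on all of
$\Delta$, then every solution lies in $\dot\Delta$ for $t>0$, and so does every
invariant set.
\item[(ii)] In $\dot\Delta$, the fields $F$ and $F_\pi$ have the same equilibria and
the same non degenerate equilibria.
\end{description}
\end{lemma}

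\begin{proof}
(i) We have $\dot x_j\ge-Cx_j$ for some constant $C$, which gives the first claim. For
the second, suppose that $A=\{j:x_j(t)=0\}$ is nonempty for some $t>0$. Then
$\sum_{j\in A}x_j$ is minimal at time $t$, although its derivative
$\sum_{i\notin A,j\in A}x_iL_{ij}$ is positive.

(ii) If $u\in T\Delta$ and $uL=0$, then $\pi+\eps u$ is an invariant probability for
small $\eps$, so $u=0$. Thus $u\mapsto uL(x)$ is invertible on $T\Delta$. Now
$F(x)=-F_\pi(x)L(x)$, and at an equilibrium $DF(p)u=-(DF_\pi(p)u)L(p)$.
\end{proof}

This proves Theorem A (i).

\section{$F$ and $F_\pi$ may have different dynamics}\label{sec:unrelated}
As in \cite[Section 4]{Ben}, we let $L$ destabilize a focus of $F_\pi$. By using
non reversible rates we can make both fields rotation invariant, and read off the limit
cycle.

Take $n=3$ and the coordinate $z=\sum_jx_j\omega^j=re^{\ii\theta}$, with
$\omega=\frac{-1+\ii\sqrt3}2$. The barycenter of $\Delta$ is $z=0$. Let $R$ be the rate
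matrix with $R_{j,j+1}=3$ and $R_{j,j-1}=1$, indices modulo $3$. The map $x\mapsto xR$
multiplies $z$ by $3\omega+\omega^2-4=-6+\ii\sqrt3$. Let $\pi(x)$ be the point with
coordinate $\ii\phi z$, and set
$$\phi=\frac{4\sqrt3}{1+N^2r^2},\qquad L_{jk}(x)=R_{jk}-(\pi(x)R)_k .$$
Since $|\phi z|\le2\sqrt3/N$, for large $N$ the point $\pi(x)$ is uniformly close to
the barycenter and $\pi(x)R$ is uniformly small. Then $\pi$ maps $\Delta$ into
$\dot\Delta$ and $L(x)$ is a rate matrix with positive off-diagonal entries. For
$y\in\Delta$ we have $yL(x)=(y-\pi(x))R$. Hence $F\in\chi_\pi$, and
$$F_\pi:\ \dot z=(-1+\ii\phi)z,\qquad\qquad F:\ \dot z=(-6+\ii\sqrt3)(1-\ii\phi)z .$$
Under $F_\pi$ we get $\dot r=-r$, and the eigenvalues at $0$ are $-1\pm4\sqrt3\,\ii$.
Under $F$,
$$\dot r=6r\,\frac{1-N^2r^2}{1+N^2r^2},\qquad\dot\theta=\sqrt3+6\phi>0 .$$
So the circle $r=1/N$ is a limit cycle attracting every $z\ne0$. This is Theorem A
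(ii).

\section{The Gradient Like Property}\label{sec:main}
\subsection{Lyapounov function and angle condition}

\begin{theorem}[{\cite[Theorem 5.3]{Ben}}]\label{main}
Assume {\rm (G)}.
\begin{description}
\item[(i)] $\la F(x),\nabla V(x)\ra<0$ whenever $x\in\dot\Delta$ and $F(x)\ne0$.
\item[(ii)] $F$ and $\nabla V$ have the same zeros in $\dot\Delta$.
\item[(iii)] For each compact $K\subset\dot\Delta$ there is $c>0$ such that
$$-\la F(x),\nabla V(x)\ra\ge c\,\|F(x)\|\,\|\nabla V(x)\|\qquad(x\in K).$$
\end{description}
\end{theorem}

\subsubsection*{Proof of Theorem \ref{main}}

\begin{lemma}\label{sort}
Let $L$ be an irreducible rate matrix with invariant probability $\pi$. If
$f_1\le\dots\le f_n$ and $g_1\le\dots\le g_n$, then
$$-\la(\pi f)L,g\ra\ \ge\ \kappa(L)\sum_{k<n}(f_{k+1}-f_k)(g_{k+1}-g_k).$$
\end{lemma}

\begin{proof}
Let $J_k$ be the sum of the first $k$ coordinates of $(\pi f)L$. As $J_n=0$, summation
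by parts turns the left side into $\sum_{k<n}J_k(g_{k+1}-g_k)$. Since $\pi L=0$, we may
subtract the constant $f_k$ from $f$:
$$J_k=\sum_i\pi_i\,(f_i-f_k)\sum_{j\le k}L_{ij}.$$
The terms with $i\le k$ are nonnegative, because $f_i-f_k$ and
$\sum_{j\le k}L_{ij}=-\sum_{j>k}L_{ij}$ are both nonpositive. The terms with $i>k$ add
up to at least $(f_{k+1}-f_k)\,\kappa(L)$.
\end{proof}

Put $f=x/\pi(x)$ and $g=\nabla V(x)$, so that $F=(\pi f)L$. Condition (G) with
$u=e_j-e_i$ reads
\begin{equation}\label{slope}
g_j-g_i=\sigma_{ij}\,(f_j-f_i),\qquad
\sigma_{ij}(x)=\alpha(x)\int_0^1s'\big(f_i+t(f_j-f_i)\big)\,dt .
\end{equation}
The functions $\sigma_{ij}$, $\kappa(L)$ and $\|L\|$ (operator norm) are positive and
continuous in $x$. On a compact $K\subset\dot\Delta$ they therefore lie between two
constants $0<a\le b$.

Given $x\in K$, number the states so that $f$ is nondecreasing, and let
$\delta=\max_k(f_{k+1}-f_k)$. By (\ref{slope}), $g$ is nondecreasing too. Keeping only
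the term of the largest gap in Lemma \ref{sort}, we get
\begin{equation}\label{lower}
-\la F,\nabla V\ra\ge a^2\delta^2 .
\end{equation}
On the other hand $f_n-f_1\le n\delta$, $F=(\pi(f-f_1\mathbf 1))L$, and
$|g_i|\le g_n-g_1$ because $\sum_ig_i=0$. Hence
\begin{equation}\label{upper}
\|F\|\le bn\delta,\qquad\|\nabla V\|\le bn^2\delta .
\end{equation}
If $\delta=0$, both vectors vanish by (\ref{upper}). If $\delta>0$, their product is
negative by (\ref{lower}), so neither vanishes. This proves (i) and (ii), and (iii)
holds with $c=a^2/(b^2n^3)$. \qed

\subsection{Limit sets}
The arguments of this subsection and the next are the standard ones. Together with
Lemma \ref{basic} (i) they give Theorem A (iii)(b) and (c). A compact invariant set is
{\em internally chain transitive} if the flow restricted to it has no proper attractor.

\begin{corollary}\label{limit}
Assume {\rm (G)}. Every omega limit point in $\dot\Delta$ is an equilibrium. If one of
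the maps $\nabla V$, $h^s$, $\pi$ is $C^{n-2}$, then every internally chain transitive
set $A\subset\dot\Delta$ consists of equilibria.
\end{corollary}

\begin{proof}
If $p\in\dot\Delta$ is an omega limit point of $x(\cdot)$, then $V(x(t))$ decreases to
$V(p)$. The same applies to each point of the forward orbit of $p$. So $V$ is constant
on this orbit, and $F(p)=0$.

For the second claim we use \cite[Proposition 6.4]{B99}: if a continuous function on an
internally chain transitive set $A$ decreases strictly along nonconstant orbits, and
its values at equilibria form a set with empty interior, then $A$ consists of
equilibria. By Theorem \ref{main} it suffices that the critical values of $V$ have
measure zero. When $\nabla V$ is $C^{n-2}$ this is Sard's theorem. In the other two
cases apply its variant, Lemma \ref{morse}, taking for $G$ the projection of $h^s$ on
$T\Delta$, or $F_\pi$. In the last case the bound $\|\nabla V\|\le C\|F_\pi\|$ on
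compact sets comes from (\ref{upper}) and $f-\mathbf 1=-F_\pi/\pi$.
\end{proof}

\subsection{Convergence in the analytic case}

\begin{corollary}
Assume {\rm (G)} with $V$ real analytic. A trajectory having an omega limit point
$p\in\dot\Delta$ converges to $p$.
\end{corollary}

\begin{proof}
Normalize $V(p)=0$, so that $V(x(t))$ decreases to $0$. If it reaches $0$, the
trajectory is constant. Otherwise we use the {\L}ojasiewicz inequality \cite{Loj} as in
\cite{CHJ}: there are $\eta\in\,]0,1/2]$, $\beta>0$ and a closed ball
$B\subset\dot\Delta$ centered at $p$ on which $\|\nabla V\|\ge\beta|V|^{1-\eta}$. While
$x(t)\in B$, the angle condition gives
$$-\frac{d}{dt}V(x(t))^\eta\ge\eta\beta c\,\|\dot x(t)\| .$$
So the length of the trajectory from a time $t_0$ until it leaves $B$ is at most
$V(x(t_0))^\eta/(\eta\beta c)$. If $x(t_0)$ is close enough to $p$, the trajectory
cannot leave $B$. It then has finite length and converges.
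\end{proof}

\section{Equilibria and Reversibility}\label{sec:equil}
Assume (G). Both halves of Theorem A (iii)(d) come from one factorization. Since
$\pi L=0$, we have $F_j=\sum_i\pi_iL_{ij}(f_i-f_j)$. By (\ref{slope}), therefore,
\begin{equation}\label{factor}
F=-M\nabla V,\qquad\mbox{where}\quad
\la M(x)v,w\ra=\sum_{i\ne j}\frac{\pi_iL_{ij}}{\sigma_{ij}}\,(v_j-v_i)\,w_j
\end{equation}
for $v,w\in T\Delta$. This defines an operator $M(x)$ on $T\Delta$, continuous in $x$.

\begin{proposition}\label{hyperbolic}
An equilibrium $p\in\dot\Delta$ is hyperbolic if and only if it is a non degenerate
critical point of $V$. Its unstable dimension is then the number of negative
eigenvalues of the Hessian of $V$ at $p$.
\end{proposition}

\begin{proof}
This is the usual inertia argument \cite{OS}. The map $\nabla V$ is the product of
$\alpha$ and a $C^1$ map vanishing at $p$. So it is differentiable at $p$, its
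derivative $H$ is symmetric, and $DF(p)=-M(p)H$. At $p$ all the $\sigma_{ij}$ equal
$\sigma=\alpha(p)s'(1)$. Lemma \ref{sort} with $f=g=v$, after renumbering, gives
$$\la M(p)v,v\ra=-\sigma^{-1}\la(pv)L(p),v\ra>0\qquad(v\in T\Delta,\ v\ne0).$$
Suppose $M(p)Hw=\ii\tau w$ with $\tau$ real and $w\ne0$ complex. Taking the Hermitian
product with $Hw$ yields $\mathrm{Re}\,\la M(p)Hw,Hw\ra=0$, so $Hw=0$. Conversely, if
$H$ is singular, so is $DF(p)$. When $H$ is invertible, the same argument shows that no
eigenvalue of $-((1-t)M(p)+tI)H$ meets the imaginary axis for $0\le t\le1$. This gives
the last claim.
\end{proof}

\begin{remark}\label{rem:s}
The introduction of \cite{Ben} only says that $s$ is strictly increasing, but its
detailed statements and proofs assume $s'>0$. That reading is necessary. For constant
$\pi$ and $s(t)=(t-1)^3$, the hyperbolic equilibrium of $F_\pi$ is a degenerate
critical point of $V=\frac14\sum_i\pi_i(x_i/\pi_i-1)^4$.
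\end{remark}

\begin{proposition}
If $L(x)$ is reversible for all $x\in\dot\Delta$, then
$\gamma_x(u,v)=\la M(x)^{-1}u,v\ra$ is a continuous Riemannian metric on $\dot\Delta$,
and $F=-\mathrm{grad}_\gamma V$. The metric is $C^k$ if $L$, $\alpha$ and $s'$ are
$C^k$.
\end{proposition}

\begin{proof}
The coefficients in (\ref{factor}) are now symmetric in $i,j$, so
$$\la Mv,w\ra=\sum_{i<j}\frac{\pi_iL_{ij}}{\sigma_{ij}}\,(v_j-v_i)(w_j-w_i).$$
This form is symmetric, and positive definite on $T\Delta$ by irreducibility. By
(\ref{factor}), $\gamma(F,v)=-\la\nabla V,v\ra$. The regularity follows from
(\ref{slope}).
\end{proof}

This metric is due to Maas \cite{Maas} and Mielke \cite{Mie} for constant $L$, and
appears for Gibbs systems in \cite{EFLS}. It makes the gluing construction of
\cite[Section 7]{Ben} unnecessary for Theorem A. If a $C^\infty$ metric is wanted and
$\alpha,s'$ are $C^1$, approximate $M$ in the strong $C^1$ topology by a smooth
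symmetric $\tilde M$. The field $-\tilde M\nabla V$ is then a gradient for such a
metric, and is as $C^1$ close to $F$ as we wish.

\section{Failure of Structural Stability}\label{sec:struct}
Two fields are {\em topologically equivalent} if a homeomorphism of $\Delta$ maps the
oriented orbits of one onto those of the other.

\begin{proposition}
For $n=3$ there are a smooth $\pi:\Delta\to\dot\Delta$ satisfying {\rm (G)}, with only
non degenerate equilibria, and fields $F\in\chi_\pi$ with reversible rates, arbitrarily
$C^1$ close to $F_\pi$, that are not topologically equivalent to $F_\pi$.
\end{proposition}

We break a saddle connection by the perturbation of \cite[Section 8]{Ben}. An explicit
$\pi$ takes the place of the low temperature analysis of Nash equilibria used there.

\begin{proof}
Set
$$a_1(y)=a_2(y)=32y+\frac3y,\qquad a_3(y)=48y-16+\frac6y,\qquad
\pi_i(x)=\frac{x_ia_i(x_i)}{Z(x)},$$
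where $Z$ normalizes. Each $ya_i(y)$ is a positive polynomial. Condition (G) holds with
$s=\log$, $\alpha=1$ and $V=-\sum_i\int_1^{x_i}\log a_i$.

{\em Equilibria.} They solve $a_1(x_1)=a_2(x_2)=a_3(x_3)$, and the first equality means
$x_1=x_2$ or $x_1x_2=3/32$. At an equilibrium the Hessian of $V$ is a positive multiple
of $\sum_ib_iu_i^2$, with $b_i=-a_i'(x_i)$.

On the axis $x=(y,y,1-2y)$,
\begin{equation}\label{axis}
x_1x_3\,(a_1-a_3)=-(8y-1)(4y-1)(8y-3).
\end{equation}
At $y=\frac18,\frac14,\frac38$ the pair $(b_1,b_3)$ equals $(160,-\frac{112}3)$,
$(16,-24)$, $(-\frac{32}3,48)$. In the basis $(1,-1,0),(1,1,-2)$ the form is diagonal,
with entries $2b_1$ and $2b_1+4b_3$. So we find a minimum at $y=\frac18$, a saddle $p$
at $y=\frac14$ and a saddle $q$ at $y=\frac38$, all non degenerate.

Off the axis, $a_1=32(1-x_3)$, so $40x_3^2-24x_3+3=0$. The constraint
$(1-x_3)^2\ge4x_1x_2=\frac38$ leaves only $x_3=(6-\sqrt6)/20$, where $b_3>32$. Here
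$b_1=32(x_2-x_1)/x_1$ and $b_2=32(x_1-x_2)/x_2$. The form takes the value $b_1+b_2>0$
at $(1,-1,0)$, and its determinant in the coordinates $u_1,u_2$ is
$$b_1b_2+b_3(b_1+b_2)=(b_1+b_2)(b_3-32)>0 .$$
These points are thus non degenerate minima. By Proposition \ref{hyperbolic}, for every
$F\in\chi_\pi$ the points $p,q$ are hyperbolic saddles and the other equilibria are
sinks.

{\em $F_\pi$ has a saddle connection.} The axis is invariant under $F_\pi$, and on it
$Z\dot y$ equals (\ref{axis}). Hence $]p,q[$ is an orbit going from $p$ to $q$, and
$V(p)>V(q)$. The axis contains the local unstable manifold of $p$ and the local stable
manifold of $q$.

{\em A field with none.} Let $\eps(x)\ge0$ be smooth, as $C^1$ small as we wish,
positive at the midpoint of $[p,q]$ and supported in a small disc around it. Multiply
the rates $L_{13}=\pi_3$ and $L_{31}=\pi_1$ of $F_\pi$ by $1+\eps$. This preserves
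reversibility with respect to $\pi$, and gives
$$F=F_\pi+\frac{\eps\,x_1x_3(a_1-a_3)}{Z}\,(e_1-e_3).$$
By (\ref{axis}), the Lipschitz function $F_1-F_2$ is nonnegative on the axis and
positive at the midpoint. So $m=x_1-x_2$ satisfies $\dot m\ge-C|m|$ along $F$. It can
pass neither from $0$ to a negative value nor from a positive value to $0$.

Since $V$ decreases, a saddle connection of $F$ would go from $p$ to $q$. As $F=F_\pi$
near these points, it would have $m=0$ for large $|t|$, hence for all $t$. It would
then pass through the midpoint, where $\dot m>0$. This is a contradiction.

A topological equivalence preserves saddles, since they are the equilibria that are both
alpha and omega limits of nonconstant orbits. It therefore preserves saddle
connections, and $F$ is not equivalent to $F_\pi$.
\end{proof}

\section{Appendix}
Condition (G) lets $\alpha$ and $s'$ be merely continuous, so $V$ may be too rough for
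Sard's theorem even when $\pi$ or $h^s$ is smooth. The next lemma serves only to cover
this case in Corollary \ref{limit}. Its proof is A.~P.~Morse's argument \cite{Morse}.

\begin{lemma}\label{morse}
Let $U\subset\RR^d$ be open, let $G:U\to\RR^l$ be $C^k$ with $k\ge d-1$, and let
$V:U\to\RR$ be $C^1$. If $\|\nabla V\|\le C_K\|G\|$ on each compact $K\subset U$, then
$V(G^{-1}(0))$ has measure zero.
\end{lemma}

\begin{proof}
We first prove a claim valid for all $d,k\ge0$ and all $C^k$ maps $G$. There are
countably many $C^1$ maps $\varphi$ into $U$, each defined on an open subset of some
$\RR^e$ with $e\le d$, such that every zero of $G$ can be written $\varphi(y)$ with
$$G(\varphi(y'))=o(\|y'-y\|^k)\quad\mbox{as }y'\to y .$$
Use induction on $d+k$. If $d=0$ or $k=0$, take the identity. Otherwise the zeros at
which $DG\ne0$ lie on countably many hypersurfaces with $C^k$ parametrizations $\psi$,
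by the implicit function theorem, and we apply the claim to each $G\circ\psi$. For the
zeros at which $DG=0$, we apply the claim to the $C^{k-1}$ map $DG$ and integrate
$D(G\circ\varphi)$ along $[y,y']$.

Now let $W=V\circ\varphi$. As $k+1\ge e$, one more integration gives
$W(y')-W(y)=o(\|y'-y\|^e)$ at the points $y$ above. It remains to see that $W(E)$ is
null for each bounded set $E$ of such points, and we may assume $e\ge1$. Given $\eps>0$,
choose for each $y\in E$ a radius $r_y\le1$ with $|W-W(y)|\le\eps r_y^e$ on
$B(y,5r_y)$. Vitali's lemma gives countably many disjoint balls $B(y,r_y)$ whose
fivefold enlargements cover $E$. Then $W(E)$ has outer measure at most
$2\eps\sum r_y^e$, and by disjointness the sum is bounded in terms of $E$ alone.
\end{proof}

\end{document}
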